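\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\head}[1]{\vskip0.5cm\noindent{#1}\vskip0.3cm}
\begin{document}
\begin{frontmatter}
\title{Resonances in QCD: finite-volume spectra\\ with any number of hadrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice QCD reaches a resonance through the energy levels in a box of size $L$. The relation of these levels to scattering amplitudes is established for channels with two and three hadrons, but many resonances also decay into four or more. This paper addresses three questions:
\begin{itemize}
\item Does the $S$-matrix fix the levels when any number of hadrons can be on shell?
\item What takes the place of the $K$-matrix in that case?
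\item Does the answer survive at strong coupling?
\end{itemize}
For relativistic hadrons of any spin, with all number-changing reactions allowed, we prove to all orders of perturbation theory that the $S$-matrix below a given energy fixes the levels below that energy. The error falls faster than any power of $L$. The proof yields a smooth many-body $K$-matrix and a quantization condition, and it extends to current matrix elements. For $N$ non-relativistic particles without bound states or zero-energy resonances, we prove that the $S$-matrix fixes the levels without any expansion in the coupling.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Almost every hadron is a resonance. To understand the spectrum of QCD from first principles one must therefore compute scattering amplitudes, whereas a lattice simulation provides discrete levels in a periodic box. The task force report \cite{Lutz} concluded that the way forward is the coupled-channel form of L\"uscher's method \cite{Luscher}. It also named the obstacle, the large number of channels open to a highly excited state, and it called for an extension of the $K$-matrix to many-body final states.

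Much has been achieved since. Two-hadron channels of any spin are covered \cite{Briceno}, and the open-charm flavour sextet discussed in \cite{Lutz} has been found in such calculations \cite{Yeo}. Polejaeva and Rusetsky showed in a potential model that three-particle levels are fixed by the $S$-matrix \cite{PR}. Three-particle quantization conditions followed in several forms \cite{HS,BHS,HPR,MD,BS}. They hold up to the first threshold with more than three hadrons. At physical quark masses this is about 700~MeV in the three-pion channel, far below the $\pi(1300)$ \cite{Sharpe}.

Beyond three hadrons the results are partial. There are threshold expansions for $N$ bosons \cite{BDS}. Mukherjee and Hansen treat coupled two- and four-particle states at leading order in the couplings \cite{MH}. Yu et al.\ formulate the finite-volume Hamiltonian method \cite{Hall} for $N$ bodies and apply it to $\omega\to3\pi$, testing the regulator dependence numerically \cite{Yu}. Smeared spectral densities offer a separate route that does not use individual levels \cite{BH}. To our knowledge the property underlying any model-independent use of the levels has not been derived for four or more particles. This property is that two theories with the same amplitudes have the same levels. We ask

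\begin{itemize}
\item Does the $S$-matrix fix the levels when any number of hadrons can be on shell?
\item What takes the place of the $K$-matrix in that case?
\item Does the answer survive at strong coupling?
\end{itemize}

Our method avoids the classification of finite-volume diagrams. Ekstein showed that Hamiltonians with the same $S$-matrix are unitarily equivalent \cite{Ekstein}. Short-range unitary transformations are known to trade off-shell behaviour for many-body forces \cite{PG,FHT}, and the decoupling of off-shell terms from three-particle levels was studied in \cite{HPR}. Ekstein's operator, however, is built from wave operators, which are of infinite range and have no meaning in a box. We prove that the equivalence can be generated by operators of \emph{short range}, even at multi-particle thresholds. It can then be carried into the box.

The three questions are taken up in turn. Throughout, $O(L^{-\infty})$ means bounded by $C_ML^{-M}$ for every $M$. This is also the accuracy of the relativistic three-particle formalism \cite{BS}.

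\section{Part 1: Relativistic multi-hadron systems}

Consider finitely many species of hadrons, of any spin and statistics, with masses $m_a>0$. Their free Hamiltonian $H_0$ has one-particle energies $(m_a^2+p^2)^{1/2}$. The hadrons are stable: any set of two or more that carries the conserved charges of species $a$ is heavier than $m_a$. A \emph{vertex} of type $(r,s)$ is an operator
\begin{equation}
X=\int (2\pi)^3\delta^3(P'-P)\,X(p';p)\,
a^\dagger(p'_1)\cdots a^\dagger(p'_r)\,a(p_1)\cdots a(p_s).
\end{equation}
Each momentum is integrated with $d^3p/(2\pi)^3$, the total momenta are $P$ and $P'$, and species and spin labels are implied. A vertex conserves the charges and is even in the fermion operators. Its kernel is (anti)symmetrized and is a Schwartz function on $P'=P$. We write $E$ and $E'$ for the summed energies of the incoming and outgoing legs, and put $\Delta=E'-E$. The set $\Delta=0$ is the \emph{shell}.

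Let $\mathcal A$ be the space of finite sums of vertices. Every term of a commutator contains a contraction, so it has a single delta function and a Schwartz kernel. Thus $\mathcal A$ is closed under commutators, up to constants that only shift the vacuum energy. We study formal series
\begin{equation}
H=H_0+\sum_{j\ge1}\lambda^jV_j,\qquad V_j=V_j^\dagger\in\mathcal A. \label{H}
\end{equation}
This is a generic hadronic effective theory with a smooth momentum cutoff. The box operator $X^L$ has the same kernel as $X$, with integrals replaced by $L^{-3}\sum_{p\in(2\pi/L)\mathbb Z^3}$ and $(2\pi)^3\delta^3$ by $L^3$ times a Kronecker delta. Energies are measured from the vacuum.

One step is used repeatedly. Suppose that a Hermitian $X\in\mathcal A$ has kernels $\Delta\cdot G$ with $G\in\mathcal A$. Then $G$ is anti-Hermitian, $[G,H_0]=-X$, and
\begin{equation}
e^{\lambda^jG}He^{-\lambda^jG}=H-\lambda^jX+O(\lambda^{j+1}). \label{remove}
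\end{equation}
We call such an $X$ \emph{removable}.

By stability, $1/\Delta$ and its derivatives are polynomially bounded for every vertex with $r\le1$ or $s\le1$, except for one-body terms between equal masses. The latter are cancelled by counterterms, which is the condition that $H_0$ contain the physical one-particle energies. The others are removed order by order. This is the standard dressing transformation \cite{dress}. It leaves only \emph{dressed} vertices, those with $r,s\ge2$. They are closed under commutators and bounded on states of bounded particle number.

Scattering is defined in the dressed form. Put $X(t)=e^{iH_0t}Xe^{-iH_0t}$. A \emph{packet} is a product of smooth, compactly supported momentum wave functions with disjoint velocity supports. A dressed vertex absorbs at least two particles, so integration by parts in their relative momentum gives
\begin{equation}
\|X(t)\psi\|=O(|t|^{-\infty}) \label{cook}
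\end{equation}
for every packet $\psi$. In the Dyson series for $e^{iHt}e^{-iH_0t}\psi$ the vertex with the largest $|t|$ acts first. Each order therefore converges as $t\to\pm\infty$. This defines $\Omega_\pm$ and $S=\Omega_+^\dagger\Omega_-=\sum_j\lambda^jS_j$. An identity holds \emph{below $E_*$} if it holds between all packets supported at free energies less than $E_*$.

\begin{theorem}
Let $H$ and $H'$ be of the form (\ref{H}) with the same $H_0$. Suppose that $S_j=S'_j$ below $E_*$ for $j\le n$. Then for every smooth $f$ with compact support in $(-\infty,E_*)$, the coefficients of $\lambda^0,\dots,\lambda^n$ in
\begin{equation}
\Tr f(H^L)-\Tr f(H'^L)
\end{equation}
are $O(L^{-\infty})$. This holds separately for each total momentum and each irreducible representation of a common symmetry. The function $f$ may depend on $L$, provided its support stays in a fixed compact subset of $(-\infty,E_*)$ and each derivative grows at most as a power of $L$.
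\end{theorem}

Both $n$ and $E_*$ are arbitrary. The last clause gives access to single levels. If a free level is separated from the others by some inverse power of $L$, take $f(E)=E$ near it and $f=0$ near the rest. The trace is then the perturbation series of that level. For a degenerate multiplet, $f(E)=E^k$ gives the power sums of its levels.

\head{Division by the energy difference}

\begin{lemma}
A dressed Hermitian $X\in\mathcal A$ whose kernels have compact support and vanish on the shell is removable.
\end{lemma}

\begin{proof}
We must show that $X/\Delta$ extends smoothly across the shell. Where $\nabla\Delta\ne0$, take $\Delta$ as a coordinate and use Taylor's formula.

At fixed $P$ the energy $E$ is strictly convex in the relative momenta. Its only critical point is a non-degenerate minimum, of value $(\mu^2+P^2)^{1/2}$, where $\mu$ is the sum of the incoming masses. The same holds for $E'$. So $\nabla\Delta$ can vanish on the shell only if both sides are at threshold and $\mu'=\mu$. There the Morse lemma, with $P$ as a parameter, gives coordinates $x\in\mathbb R^{3s-3}$ and $y\in\mathbb R^{3r-3}$ in which $\Delta=|y|^2-|x|^2$.

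Write $x=(x_1,x_\perp)$, $z=(x_\perp,y,P)$ and $w=|y|^2-|x_\perp|^2$, so that $\Delta=w-x_1^2$. A smooth function that is even in $x_1$ is a smooth function of $x_1^2$ and $z$ \cite{Whitney}. Hence $X=a(x_1^2,z)+x_1b(x_1^2,z)$ with smooth $a$ and $b$. Expanding the first argument about $w$ gives
\begin{equation}
X=\Delta\,G_0+\alpha(z)+x_1\beta(z)
\end{equation}
with smooth $G_0$, $\alpha$ and $\beta$.

For $w>0$ both points $x_1=\pm\sqrt w$ lie on the shell, so $\alpha=\beta=0$. By continuity all their derivatives vanish on $w\ge0$. A point with $w<0$ lies within a distance $|x_\perp|-|y|\le|w|^{1/2}$ of that set. All derivatives of $\alpha$ and $\beta$ are therefore $O(|w|^\infty)$ there, while $|\Delta|\ge|w|$. It follows that $(\alpha+x_1\beta)/\Delta$, continued by zero to $w\ge0$, is smooth.
\end{proof}

\head{The infinite volume and the box}

\begin{lemma}
Let all vertices be dressed.
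(a) The conjugation (\ref{remove}) leaves $S$ unchanged.
(b) $V_j$ enters $S_j$ only through the term $-i\int dt\,V_j(t)=-2\pi i\,\delta(\Delta)V_j$.
(c) If $D\in\mathcal A$ and $\delta(\Delta)D=0$ below $E_1$, then every kernel of $D$ vanishes on the shell for $E<E_1$.
\end{lemma}

\begin{proof}
Let $U=e^{\lambda^jG}$. By (\ref{cook}) each order of $(U^\dagger(t)-1)\psi$ is $O(|t|^{-\infty})$, while each order of $e^{iHt}e^{-iH_0t}$ grows at most polynomially. The wave operators of $UHU^\dagger$ are thus $U\Omega_\pm$, which gives (a). Part (b) is read off from the Dyson series.

For (c), take a counterexample with the least $r+s$, and evaluate $\delta(\Delta)D$ between packets of $s$ and $r$ particles. Terms with spectators contain kernels with fewer legs at lower energy, so they vanish. Where the incoming velocities are distinct, $\delta(\Delta)$ is a smooth positive measure on the shell. The kernel therefore vanishes at all points of the shell with $E<E_1$ and with distinct velocities on each side. Such points are dense, which is a contradiction.
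\end{proof}

Call a finite sum of box vertices \emph{negligible} if its kernels are bounded by $C_ML^{-M}(1+|p|+|p'|)^{-M}$ for all $M$.

\begin{lemma}
For $X,Y\in\mathcal A$, the difference $[X^L,Y^L]-[X,Y]^L$ is a constant plus a negligible operator. The conjugation (\ref{remove}) changes each order of $\Tr f(H^L)$ by $O(L^{-\infty})$.
\end{lemma}

\begin{proof}
A term with $k$ contractions has $k-1$ loop momenta. They are summed in one expression and integrated in the other. The integrand is a Schwartz function of the loop and external momenta, so Poisson summation gives the first claim. Moreover $[H_0^L,X^L]=[H_0,X]^L$, and a negligible operator stays negligible under further commutators. With $U_L=e^{\lambda^jG^L}$, each order of $U_LH^LU_L^\dagger-(UHU^\dagger)^L$ is therefore negligible once the vacuum energies are subtracted.

In the basis of free states, with energies $e_i$, the perturbation series of the trace is \cite{vS}
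\begin{equation}
\Tr f(H_0+V)=\Tr f(H_0)+\sum_{k\ge1}\frac1k\sum_{i_1\dots i_k}
f'[e_{i_1},\dots,e_{i_k}]\,V_{i_1i_2}\cdots V_{i_ki_1}. \label{trace}
\end{equation}
The divided difference $f'[\,\cdots]$ is bounded by $\sup|f^{(k)}|$, so no small denominators arise. It vanishes unless one of the states has its energy in the support of $f$. Such states contain a bounded number of particles, and their number grows as a power of $L$. The other states in a term are reached through finitely many rapidly decreasing kernels.

All sums thus converge absolutely and are bounded by a power of $L$. The same is true with factors of $G^L$ inserted, so the trace is cyclic and invariant under $U_L$. Any term with a negligible factor is $O(L^{-\infty})$.
\end{proof}

\head{Proof of Theorem 1}

By Lemmas 2 and 3 we may dress both Hamiltonians and then apply (\ref{remove}) freely with dressed generators. Fix $\varepsilon>0$ and an even smooth function $\chi$, supported in $[-1,1]$ and equal to one near zero. For any dressed Hermitian $X$, the part $[1-\chi(\Delta/\varepsilon)]X$ is removable. We may thus assume that through order $n$ the vertices of $H'$ are \emph{narrow}, meaning supported in $|\Delta|\le\varepsilon$. This is the band-diagonal form of \cite{GW}.

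Put $E_j=E_*-j(n+1)\varepsilon$. We show by induction on $j\le n+1$ that $H$ is conjugate to
\begin{equation}
H'+\sum_{i<j}\lambda^iR_i+\lambda^jD_j+O(\lambda^{j+1}), \label{ind}
\end{equation}
where $D_j$ and $R_i$ are dressed and Hermitian, and $R_i$ is narrow and supported in $E,E'\ge E_i$. For $j=1$ there is nothing to prove.

Assume (\ref{ind}) for some $j\le n$. The $R_i$ annihilate all states of free energy below $E_{j-1}$, since a subset of the particles has no more energy than the whole. A chain of at most $n$ narrow vertices that starts below $E_{j-1}-n\varepsilon=E_j+\varepsilon$ never reaches $E_{j-1}$. The $R_i$ therefore drop out of $S_j$ at these energies, and Lemma 2(b) gives
\begin{equation}
S_j-S'_j=-2\pi i\,\delta(\Delta)D_j\qquad\text{below }E_j+\varepsilon. \label{key}
\end{equation}
The left side is zero. By Lemma 2(c), $D_j$ vanishes on the shell for $E<E_j+\varepsilon$.

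Choose a smooth real function $h$ that is zero below $E_j$ and one above $E_j+\varepsilon/2$. Define $R_j=\chi(\Delta/\varepsilon)h(E)h(E')D_j$. Then
\begin{equation}
D_j-R_j=[1-\chi(\Delta/\varepsilon)]D_j+\chi(\Delta/\varepsilon)[1-h(E)h(E')]D_j .
\end{equation}
The first term is removable. The second has compact support and vanishes on the shell, so it is removable by Lemma 1. Removing both gives (\ref{ind}) for $j+1$.

Through order $n$, then, $H$ is conjugate to $H'+\sum_{i\le n}\lambda^iR_i$. Choose $\varepsilon$ so small that the support of $f$ lies below $E_n-n\varepsilon$. Every state in a non-zero term of (\ref{trace}) then lies below $E_n$, so the $R_i$ do not contribute. Finally, all generators were built from $H$, $H'$ and functions of the energies, so they commute with the common symmetries. \qed

\vskip0.3cm
If only the levels of total charge $Q$ are wanted, less input is needed. Let $\mu_q$ be the least mass of a set of hadrons with charge $Q-q$, with $\mu_Q=0$. The quantity $E+\mu_q$ is no larger for a subset of the particles than for the whole, so it can replace $E$ in all the energy bounds of the proof. The $S$-matrix of charge $q$ is then needed only below $E_*-\mu_q$. For $N^*$ levels, for example, the pion amplitudes enter only below $E_*-m_N$.

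\section{Part 2: A many-body $K$-matrix}

Amplitudes with three or more hadrons are singular in the physical region. They contain exchange poles, threshold cusps and triangle singularities. A useful $K$-matrix must be free of all these, and Eq.~(\ref{key}) provides one.

\begin{corollary}
Let $S$ belong to a theory (\ref{H}), and let $\Lambda>E_*$. There are dressed Hermitian $K_j\in\mathcal A$, supported in $E,E'<\Lambda$, such that
\begin{equation}
-2\pi i\,\delta(\Delta)K_j=S_j-S_j[K_1,\dots,K_{j-1}]\qquad\text{below }E_*. \label{K}
\end{equation}
The last term is computed from $H_0+\sum_{i<j}\lambda^iK_i$. For any such choice put $K=\sum_j\lambda^jK_j$. Through order $n$, and in the sense of Theorem 1, the levels below $E_*$ are the solutions of
\begin{equation}
\det\big[E-H_0^L-K^L\big]=0, \label{QC}
\end{equation}
where the matrix is restricted to the finitely many free states below $E_*+n\Lambda$.
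\end{corollary}

\begin{proof}
Take $\Lambda>\Lambda_0>\Lambda_1>\dots>E_*$. Suppose that $H'=H_0+\sum_{i<j}\lambda^iK_i$ reproduces $S$ through order $j-1$ below $\Lambda_{j-1}$. The derivation of (\ref{key}) used agreement only at the lower orders. For small $\varepsilon$ it gives $S_j-S'_j=-2\pi i\,\delta(\Delta)D_j$ below $\Lambda_j$. Set $K_j=\theta(E)\theta(E')D_j$, where $\theta$ is smooth, equal to one below $\Lambda_0$ and supported below $\Lambda$. This completes the induction.

For any solution of (\ref{K}), Lemma 2(b) shows that $H_0+K$ reproduces $S$ below $E_*$, so Theorem 1 applies. Each vertex of $K$ changes the energy by less than $\Lambda$. The restriction of the matrix therefore does not affect (\ref{trace}) through order $n$.
\end{proof}

With $S_j=-2\pi i\,\delta(\Delta)T_j$, the first two steps are $K_1=T_1$ and $K_2=T_2-K_1(E-H_0+i0)^{-1}K_1$ on the shell. Since $K_j$ is smooth, every physical-region singularity of $S_j$ is produced by iterating the lower orders. The continuation of $K_j$ off the shell is free. It affects the higher $K_i$, much as the three-particle $K$-matrix of \cite{HS} depends on a cutoff function, but it changes the levels only by $O(L^{-\infty})$.

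The kernels do not depend on the eigenvalue $E$ in (\ref{QC}). This matters from four particles on, because two disjoint pairs can then interact at once, and the total energy does not fix the energy of either pair.

As a check, take two distinguishable spinless particles with $P=0$ and $K=g\,\xi(p')\xi(p)$, with $\xi$ real and radial. Let $E_p$ be the free energy of the pair and $E=E_k$. Equation~(\ref{QC}) reads $1/g=L^{-3}\sum_p\xi(p)^2/(E-E_p)$. Summing the Born series for $T$ and eliminating $g$ gives
\begin{equation}
\frac1{T(E)}=\Big[\frac1{L^3}\sum_p-\int\!\frac{d^3p}{(2\pi)^3}\Big]
\frac{\xi(p)^2/\xi(k)^2}{E-E_p+i0},
\end{equation}
which is L\"uscher's condition.

\head{Production and decay amplitudes}

Photoproduction and weak decays require the matrix elements of a current. The finite-volume relation is known for two and three hadrons \cite{LL,LL3}. Let $J=\sum_{j\ge0}\lambda^jJ_j$, where each $J_j$ is a finite sum of vertices with Schwartz kernels and no momentum delta function.

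\begin{corollary}
In the setting of Theorem 1, suppose also that $\Omega_+^\dagger J\Omega_-=\Omega_+'^{\dagger}J'\Omega'_-$ below $E_*$ through order $n$. Then for $f$ and $g$ as in that theorem, $\Tr[f(H^L)J^Lg(H^L)J^{L\dagger}]$ agrees with its primed counterpart through order $n$, up to $O(L^{-\infty})$.
\end{corollary}

\begin{proof}
Conjugate each current together with its Hamiltonian. This preserves the hypothesis, and the proof of Lemma 3 applies also to commutators with $J$. Afterwards the two theories have the same wave operators below $E_n-n\varepsilon$, and these change the energy by at most $n\varepsilon$. The hypothesis now expresses $J_j-J'_j$ through lower orders of $J-J'$ at energies at most $n\varepsilon$ higher. By induction its kernels vanish for $E,E'<E_n-(j+1)n\varepsilon$. For small $\varepsilon$ only these kernels enter the trace.
\end{proof}

\section{Part 3: Strongly coupled few-body systems}

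A resonance pole appears at no finite order in $\lambda$. We therefore prove the same property without any expansion, for $N$ non-relativistic particles of arbitrary masses and spins.

A \emph{cluster} $c$ is a subset of at least two particles. Let $\mathcal Q$ be the space of operators $\sum_cX_c$, where $X_c$ has a Schwartz kernel in the internal coordinates $x^c$ of $c$ and acts as the identity on all other coordinates. We take $H=H_0+V$ with $V=V^\dagger\in\mathcal Q$, and define $H^L$ by momentum sums as before. For identical particles each cluster operator is restricted to the (anti)symmetric subspace, which all steps below respect.

Let $H_c$ be the internal Hamiltonian of the isolated cluster $c$. We use mass-weighted coordinates, in which its kinetic energy is $p^2$. We call $H$ \emph{regular} if for every $c$
\begin{itemize}
\item the wave operators of $H_c$ relative to $p^2$ are unitary, and
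\item $H_c\ge\delta\,p^2$ for some $\delta>0$.
\end{itemize}
The first condition is asymptotic completeness without bound states. The second excludes resonances exactly at zero energy. Neither requires weak forces or limits the resonances above threshold.

\begin{theorem}
Let $H$ and $H'$ be regular, with the same $H_0$ and the same $S$-matrix in every cluster. Then there are unitary operators $U_L$, commuting with the common symmetries, such that
\begin{equation}
\|U_LH^LU_L^\dagger-H'^L\|=O(L^{-\infty}).
\end{equation}
In each symmetry sector the ordered levels therefore obey $|E_k(L)-E'_k(L)|\le C_ML^{-M}$ for every $M$, uniformly in $k$.
\end{theorem}

We use three elementary properties of $\mathcal Q$.
\begin{itemize}
\item[(Q1)] Terms on disjoint clusters commute, and a product of terms on overlapping clusters has a Schwartz kernel on their union. So $\mathcal Q$ is closed under commutators. It is also closed under commutation with $H_0$ and with $A=(x\cdot p+p\cdot x)/2$.
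\item[(Q2)] Elements of $\mathcal Q$ are bounded on all weighted Sobolev spaces. Hence $e^{iHt}$, and $e^G$ for $G\in\mathcal Q$, preserve the Schwartz space $\mathcal S$.
\item[(Q3)] The internal space of $c$ has dimension at least three. On it, $|p|^{-1}X_c|p|^{-1}$ and $pX_c|p|^{-1}$ are therefore Hilbert--Schmidt.
\end{itemize}
In the next three lemmas $H=p^2+V$ is the regular internal Hamiltonian of one cluster, acting on $\mathbb R^d$, and $\jx=(1+x^2)^{1/2}$.

\head{A positive commutator}

The first lemma is a form of the Mourre estimate \cite{Mourre} that holds down to threshold.

\begin{lemma}
There is a Hermitian $\Gamma\in\mathcal Q$ with $i[H,A+\Gamma]\ge\delta\,p^2$.
\end{lemma}

\begin{proof}
By (Q1), $i[H,A]=2H+\sum_cY_c$ with the sum in $\mathcal Q$. Treat the subclusters in order of increasing size. Put $Y_c(t)=e^{iH_ct}Y_ce^{-iH_ct}$ and $\Gamma_c=\int_0^T(1-t/T)Y_c(t)\,dt$, which has a Schwartz kernel by (Q2). Then
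\begin{equation}
Y_c+i[H_c,\Gamma_c]=\frac1T\int_0^TY_c(t)\,dt. \label{avg}
\end{equation}
The rest of $i[H,\Gamma_c]$ belongs to larger clusters and is added to their $Y$.

The operator $H_c^{-1/2}Y_cH_c^{-1/2}$ is compact, by (Q3) and $H_c\ge\delta p^2$. The time average of a compact operator tends to zero in norm if the Hamiltonian has no eigenvalues (the RAGE theorem \cite{CFKS}). For large $T$, the operator (\ref{avg}) is thus bounded as a form by an arbitrarily small multiple of $H_c$, and hence of $p^2$. There are finitely many clusters, and $2H\ge2\delta p^2$.
\end{proof}

\head{Decay down to threshold}

Decay results at fixed positive energy go back to Agmon \cite{Agmon}, and for $N$ bodies to \cite{FH,Isozaki}. Here a bound uniform as $E\to0$ is needed, because spectators can leave a subsystem with arbitrarily little energy.

\begin{lemma}
Let $s>0$ with $2s\notin\mathbb Z$. There is a constant $C$ such that, for all $E>0$ and all $u\in L^2$ with $(H-E)u=f\in\mathcal S$,
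\begin{equation}
\|\jx^su\|\le C\,\|\jx^{s+3}f\|. \label{decay}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We use a weighted virial argument in the manner of \cite{FH}. Let $F=e^{\varphi(\rho)}$ with $\rho=\jx^2$, $0\le\varphi'\le b/\rho$ and $|\varphi''|\le b/\rho^2$. Constants in this step depend only on $b$ and $H$. Put $g=2\varphi'$ and $v=Fu$, and assume $v$ lies in the Sobolev space $H^2$. Conjugation with $F$ gives
\begin{equation}
(H-E)v=Ff-2igAv-Zv,\qquad Z=x\cdot\nabla g-g^2x^2+FVF^{-1}-V. \label{conj}
\end{equation}
The operator $\jx^2Z$ is bounded. Indeed, $V_c$ connects points $x$ and $y$ with $\rho(x)-\rho(y)=(x^c)^2-(y^c)^2$. So $|F(x)/F(y)-1|$ is at most $\jx^{-2}$ times a polynomial in $x^c$ and $y^c$, which the kernel absorbs.

Insert (\ref{conj}) into the identity
\[
\langle v,i[H,A+\Gamma]v\rangle=-2\,\mathrm{Im}\,\langle(H-E)v,(A+\Gamma)v\rangle .
\]
The identity is justified by cutting $v$ off at large $|x|$, since $\jx(H-E)v\in L^2$. Pairing $-2igAv$ with $Av$ gives $-4\|g^{1/2}Av\|^2\le0$. Put $\nu=\|\jx^{-1}v\|+\|\jx Ff\|$. The other terms are at most $C\nu(\|pv\|+\nu)$, because
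\begin{gather*}
\|\jx(Ff-Zv)\|+\|\jx^{-1}\Gamma v\|\le C\nu,\\
\|\jx^{-1}Av\|+\|\jx gAv\|\le C(\|pv\|+\nu).
\end{gather*}
Lemma 4 now yields $\|pv\|\le C\nu$. Also $E\|v\|^2=\langle v,Hv\rangle-\langle v,(H-E)v\rangle\le C\nu^2$. Together,
\begin{equation}
\sqrt E\,\|Fu\|+\|pFu\|\le C\big(\|\jx^{-1}Fu\|+\|\jx Ff\|\big). \label{virial}
\end{equation}
Apply this with the bounded weights $F=[\rho/(1+\tau\rho)]^{k/2}$ and let $\tau\to0$. Induction on $k$ gives $\jx^ku\in L^2$ for all $k$, and the equation gives the same for $p^2u$. Hence (\ref{virial}) holds for every weight of the above class.

\emph{Step 2.} Put $\sigma=s+2$. Let $\|\cdot\|_R$ be the $L^2$ norm on $R\le\jx\le2R$, and define
\[
m=\sup_{R\ge1}R^{\sigma-1}\|u\|_R,\qquad \beta=\|\jx^{\sigma+1}f\|.
\]
A sum over dyadic shells gives $\|\jx^su\|\le Cm$, so it suffices to prove $m\le C\beta$. The weights $F=\jx^\sigma(\jx/R+R/\jx)^{-1}$ belong to the class of Step 1 uniformly in $R$, and they obey $\|\jx^{-1}Fu\|\le Cm$. Thus
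\begin{equation}
R^\sigma\big(\sqrt E\,\|u\|_R+\|pu\|_R\big)\le C(m+\beta). \label{shell}
\end{equation}
Suppose there were a sequence $u_k,E_k$ with $m_k=1$ and $\beta_k\to0$. Choose $R_k$ with $R_k^{\sigma-1}\|u_k\|_{R_k}\ge1/2$. By (\ref{shell}), $E_kR_k^2$ is bounded. We pass to subsequences as needed.

If $R_k$ stays bounded, then (\ref{shell}) and the uniform decay make $u_k$ converge in $L^2$. The limit is a non-zero eigenfunction of $H$, contrary to regularity.

If $R_k\to\infty$, put $w_k(y)=R_k^{\sigma-1+d/2}u_k(R_ky)$ and let $E_kR_k^2\to\kappa^2$. By (\ref{shell}) the $w_k$ are bounded in $H^1$ on compact subsets of $\mathbb R^d\setminus\{0\}$. They converge there in $L^2$ to some $w\ne0$, locally in $H^1$, with
\begin{equation}
\|w\|_{L^2(r\le|y|\le2r)}\le Cr^{1-\sigma}\qquad\text{for all }r>0. \label{w}
\end{equation}
The rescaled source is locally $O(\beta_k)$. On test functions supported away from the subspaces $y^c=0$, the rescaled interaction is $O(R_k^{-\infty})$. So $(\nabla^2+\kappa^2)w=0$ away from these subspaces. They have codimension at least three, so test functions that avoid them are dense in $H^1$. The equation therefore holds on all of $\mathbb R^d\setminus\{0\}$.

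Let $\kappa>0$. Rellich's theorem \cite{Rellich} states that a solution which is square integrable outside a ball vanishes there. Then $w=0$ by (\ref{w}) and analyticity. Let $\kappa=0$. Each spherical component of $w$ is then a combination of $r^\ell$ and $r^{2-d-\ell}$. The shell norms of these functions are integer or half-integer powers of $r$. Since $2\sigma\notin\mathbb Z$, the bound (\ref{w}) for $r\to0$ and $r\to\infty$ again forces $w=0$. Both cases contradict $w\ne0$.
\end{proof}

\head{The range of the equivalence}

\begin{lemma}
Let $H$ and $H'=H+W$ be regular, with the same $S$-matrix, and let $W$ have a Schwartz kernel on $\mathbb R^d$. Then $H'=e^GHe^{-G}$ for an anti-Hermitian $G$ with a Schwartz kernel on $\mathbb R^d$.
\end{lemma}

\begin{proof}
Equality of the $S$-matrices gives Ekstein's unitary operator
\[
1+B=\Omega'_+\Omega_+^\dagger=\Omega'_-\Omega_-^\dagger .
\]
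It is the strong limit of $e^{iH't}e^{-iHt}$ in both time directions, and it obeys $H'B-BH=-W$.

We need the following theorem \cite{JMP}. Suppose that $e^{i\theta A}$ preserves the domain of $H$, that all repeated commutators of $H$ with $A$ are $H$-bounded, and that $i[H,A]$ is bounded below by a positive constant on the spectral subspace of an open interval $I$. Then $\langle A\rangle^{-k-1}(H-E\mp i0)^{-1}\langle A\rangle^{-k-1}$ is $k$ times continuously differentiable on $I$, for every $k$. The first two conditions follow from (Q1). The third holds on a short interval about any $E>0$ by Lemma 4, since $i[H,\Gamma]$ has norm $O(|I|)$ on that subspace. Matrix elements of $\delta(E-H)$ and $\delta(E-H')$ between Schwartz functions are therefore smooth for $E>0$.

Take $h\in\mathcal S$ and a smooth $\chi$ with compact support in $(0,\infty)$. Put $f_E=W\delta(E-H)h\in\mathcal S$. The two time limits give
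\begin{equation}
B\chi(H)h=-\lim_{\eta\downarrow0}\int dE\,\chi(E)\,(H'-E\pm i\eta)^{-1}f_E . \label{B}
\end{equation}
The two signs agree for every $\chi$, so $\delta(E-H')f_E=0$. The spectral density $\langle f_E,\delta(e-H')f_E\rangle$ is smooth and non-negative, and it vanishes at $e=E$. It is thus $O((e-E)^2)$, and $u_E=(H'-E)^{-1}f_E$ lies in $L^2$. By Lemma 5 and dominated convergence, (\ref{B}) equals $-\int dE\,\chi(E)u_E$, and
\[
\|\jx^sB\chi(H)h\|\le C\int dE\,|\chi(E)|\,\|\jx^{s+3}W\delta(E-H)h\|\le C'\|\chi(H)h\|.
\]
For the last inequality, expand $\jx^{s+3}W$ in Hermite functions $\phi_l$. The coefficients are absolutely summable, and $\int dE\,|\chi(E)\langle\phi_l,\delta(E-H)h\rangle|\le\|\chi(H)h\|$.

The vectors $\chi(H)h$ are dense, so $\jx^sB$ is bounded. Replacing $h$ by $H^kh$ and absorbing $H^k$ into $W$ shows that $BH^k$ is bounded. So is $H'^kB$, by $H'B-BH=-W$. Thus $B$ maps $L^2$ continuously into $\mathcal S$. Exchanging $H$ and $H'$ gives the same for $B^\dagger$. The Hermite matrix elements of $B$ then decrease rapidly in both indices, so $B$ has a Schwartz kernel.

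Finally let $G=\log(1+B)$, with the principal branch. On the unit circle $\log z=(z-1)+(z-1)^2q(z)$ with $q$ bounded. Hence $G=B+B\,q(1+B)\,B$ also has a Schwartz kernel.
\end{proof}

\head{Proof of Theorem 2}

Let $G\in\mathcal Q$ be anti-Hermitian and put $H(t)=e^{tG}He^{-tG}$. Write $G^{(c)}=\sum_{c'\subseteq c}G_{c'}$. By (Q1), the equation $\dot H=[G,H]$ splits into $\dot V_c=[G^{(c)},V_c]$ plus a Schwartz source built from $G$ and from smaller clusters. Duhamel's formula, (Q2) and induction on the size of $c$ give $H(t)-H_0\in\mathcal Q$, with kernels continuous in $t$.

Since $G_ce^{-iH_0t}\to0$ strongly as $|t|\to\infty$, the conjugation multiplies the wave operators of $c$ by $e^{G^{(c)}}$. It therefore preserves their unitarity and all $S$-matrices. By (Q3), $e^{\pm G^{(c)}}$ is bounded in the norm $\|p\psi\|$, so the second regularity condition is preserved too.

Poisson summation, as in Lemma 3, gives $\|[G,H(t)]^L-[G^L,H(t)^L]\|=O(L^{-\infty})$. The bound is uniform in the total momentum, which only shifts the summation lattices. Integrating the derivative of $e^{-tG^L}H(t)^Le^{tG^L}$ from $0$ to $1$ yields
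\begin{equation}
\|e^{G^L}H^Le^{-G^L}-H(1)^L\|=O(L^{-\infty}). \label{box}
\end{equation}

Now suppose that $V_c=V'_c$ for all clusters of fewer than $k$ particles, which is trivially true for $k=2$. For each cluster of $k$ particles, $H'_c-H_c$ has a Schwartz kernel, and Lemma 6 supplies a generator $G_c$. Conjugation with $G=\sum_{|c|=k}G_c$ leaves the smaller clusters alone and turns $H_c$ into $H'_c$. After the step $k=N$ we have reached $H'$.

The product of the $N-1$ operators $e^{G^L}$ is the required $U_L$, by (\ref{box}). It commutes with the common symmetries because the wave operators do. The bound on the levels follows from the min--max principle. \qed

\section{Summary and conclusions}

We close with two questions:
\begin{itemize}
\item What has been established?
\item What is still needed?
\end{itemize}

The restriction of L\"uscher's method to at most three hadrons is not one of principle. In a generic hadronic theory, to all orders, the $S$-matrix below any energy fixes the levels below it up to $O(L^{-\infty})$. The same holds for current matrix elements once the production amplitudes are given. This covers coupled systems such as $\pi\pi$--$K\bar K$--$4\pi$, $3\pi$--$5\pi$ and $N\pi$--$N\pi\pi$--$N\pi\pi\pi$. For regular non-relativistic systems the statement about levels holds at any coupling and for any $N$, with resonances allowed in every subsystem.

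In practice one would parametrize the smooth kernels $K$, fit them with (\ref{QC}), and solve the scattering problem of $H_0+K$ for the poles. This is the procedure of the Hamiltonian method \cite{Hall,Yu}. What is added here is a proof that, for the interactions considered, off-shell choices leave no power-law trace in the levels once the amplitudes are matched. For this the kernels of all open multiplicities must be admitted, since a change in the two-body kernel off the shell induces many-body kernels.

\head{Remaining needs}

Theorem 1 concerns each order of a formal series at fixed cutoff, and we do not claim that the series converges. As in earlier all-orders derivations, its use for QCD assumes a description by a hadronic effective theory. Lorentz invariance is not manifest in $K$ and has to be imposed on the amplitudes. Theorem 2 involves no expansion, but it assumes asymptotic completeness, excludes bound subsystems and particle production, and uses the $S$-matrix at all energies. A non-perturbative relativistic theorem remains open.

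We have not shown that the error is exponentially small, nor estimated its size in present boxes. We have also not addressed how well a finite set of levels constrains $K$. These questions call for numerical studies, for which the coupled two- and four-pion system is the natural first case.

\end{document}
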